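\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bU}{\bar U}

\begin{document}

\title[Global performance of Monte-Carlo tree search]
{On the global performance of Monte-Carlo tree search for deterministic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delattre and Fournier studied Monte-Carlo tree search for a game drawn from a random model with a
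branching property. They found a quick algorithm in which each rollout is optimal given the previous
ones. We show that this algorithm may learn almost nothing from any prescribed number of rollouts
when three would suffice. We then change one of its parameters, keeping the same cost per step, and
obtain a global guarantee. For every model and all $n,k$, the root mean square error after $n$
rollouts exceeds that of the best algorithm using $k$ rollouts by at most $2k/\sqrt n$.
The order $k/\sqrt n$ is sharp for this algorithm. For trees of depth $K$ and degree $d$, a simpler
variant has an excess mean square error of at most $(2+\log d)^Kk/n$. The proofs rest on a version of
the inequality of O'Donnell, Saks, Schramm and Servedio for trees whose shape is discovered during
the search. Finally, we prove that exact global optimization is \#P-hard, as is the optimal
evaluation of and-or trees of depth three with priced leaves.
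\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bayesian tree search}
Monte-Carlo tree search evaluates a position of a two-player game by simulating matches, called
rollouts; see Coulom \cite{c} and Kocsis and Szepesv\'ari \cite{ks}. When the game has a prior law,
it is natural to estimate its minimax value $R\in\{0,1\}$ by the conditional expectation $R_n$ given
the first $n$ rollouts, as in Baum and Smith \cite{bs} and Tesauro, Rajan and Segal \cite{trs}.
One must then decide where each rollout starts.

Delattre and Fournier \cite{df} solved this problem for one step. Under a branching assumption, their
main theorem identifies the starting point that minimizes the conditional expectation of
$(R_{n+1}-R)^2$. The quantities needed to find it change only along the last branch and at its
brothers, so the cost of a step does not grow with $n$. They showed on a small tree that the rule is
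not optimal over three steps. They left open whether it is optimal up to a reasonable factor, as
greedy rules are in the theory of Golovin and Krause \cite{gk}. They also found no quick version
that handles draws, or that minimizes the probability of naming the wrong winner.

\subsection{Our goal}
We keep the model of \cite{df} and look for guarantees against all algorithms, over any number of
steps. Let $e_n=\E[(R_n-R)^2]$, and let $e_k^*$ be the least error achievable with $k$ rollouts.

The step by step optimal algorithm has no such guarantee (Proposition \ref{low}-(i)). Its parameter
$s$ measures what one rollout says about $R$, and ignores the informative nodes that this rollout
makes accessible. We replace $s$ by an index $\sigma$ that accounts for them. Our main result,
Theorem \ref{main}, is that one then has
$$
\sqrt{e_n}\le \sqrt{e_k^*}+\frac{2k}{\sqrt n}\qquad\hbox{for all } n,k\ge1,
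$$
with no condition on the depth, the degrees or the probabilities. The same algorithm satisfies a
similar bound for every bounded loss, and it adapts to draws while remaining quick. Theorem
\ref{shallow} gives a variant that needs neither $s$ nor $\sigma$. At fixed depth and precision, it
is optimal up to a power of the logarithm of the degree.

One would prefer a quick algorithm that is exactly optimal. Theorem \ref{hard} rules this out unless
\#P problems can be solved in polynomial time, which supports a guess made in \cite{df}. Proposition
\ref{low} shows that the passage from $k$ to $k^2$ rollouts is unavoidable for algorithms of the form
considered in \cite{df}. We do not know whether an efficient algorithm of another form can do with
$O(k)$ rollouts at every depth. We report no numerical experiments.

\subsection{Comments and a few more references}
The closest results concern a known monotone function of independent bits, any of which can be read
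at will. For fair bits, Blanc, Lange and Tan \cite{blt} proved that greedy rules come within
$\epsilon$ of the best decision tree of size $2^k$, using a tree of size $2^{O(k^2/\epsilon^2)}$.
They gave a nearly matching lower bound and an extension to real variables. In \cite{blt2}, they
bounded the competitive ratio of the most-influential-variable rule in terms of the total influence.
Both papers rely on the inequality of O'Donnell, Saks, Schramm and Servedio \cite{osss}.

We follow their general scheme: if a competitor can still gain, some place is influential, and
exploring it reduces the variance. Here, however, the tree is random and unknown, and a rollout
cannot be aimed at a leaf. The scheme then fails for the greedy rule. The two new ingredients are an
inequality for growing trees (Proposition \ref{ineq}), whose proof adapts the resampling argument of
\cite{osss}, and the index $\sigma$ with its potential function. This index is modelled on those of
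Gittins \cite{g} and, for branching bandits, Weiss \cite{w}. The factor $(2+\log d)^K$ is a
random-tree analogue of the total influence bounds of Boppana \cite{b97} and Rossman \cite{r}. The
use of entropy for such bounds goes back to Boppana \cite{b85}.

For determining $R$ with certainty, Tarsi \cite{t} proved that depth-first search is optimal on
balanced trees with i.i.d.\ outcomes. With arbitrary probabilities and prices, Greiner, Hayward,
Jankowska and Molloy \cite{ghjm} showed that it is optimal at depth two, but not in general.
Hellerstein, Plank and Schewior \cite{hps} report that NP-hardness of optimal evaluation is open for
and-or trees. For arbitrary formulas, \#P-hardness is proved in \cite{zlr}. Theorem \ref{hard}-(ii)
settles the case of trees with prices written in binary, but not that of unit prices. The guarantees
of Kaufmann and Koolen \cite{kk} concern another model, where the leaves of a known tree are sampled
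repeatedly with noise.

\subsection{Organization of the paper}
Section \ref{sres} contains the definitions and statements, and Section \ref{spre} some basic facts.
We compare an algorithm with its competitors in Section \ref{scomp}. Theorems \ref{main} and
\ref{shallow} are proved in Sections \ref{smain} and \ref{sshal}, the lower bounds in Section
\ref{slow}, and the hardness results in Section \ref{shard}.

\section{Notation and main results}\label{sres}

\subsection{The model}
The game is a finite random ordered tree $\cT$ with root $r$. A node $x$ has depth $|x|$, children
$\cC_x$ and brothers $\cH_x$. We write $B_{xy}$ for the branch from $x$ to a descendant $y$, and
$\cK_x$ for the set of the nodes of $B_{rx}$ and their brothers.

Each leaf carries a random outcome $R(x)\in\{0,1\}$. At an internal node, $R(x)$ is the maximum of
the values of the children if $|x|$ is even, and their minimum if $|x|$ is odd. We put $R=R(r)$.
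It is convenient to set $X(x)=R(x)$ at even depths and $X(x)=1-R(x)$ at odd depths, so that
$X(x)=1-\prod_{y\in\cC_x}X(y)$ at every internal node. The \emph{subgame} at $x$ is the subtree
issued from $x$, together with its outcomes. Throughout, we work under Assumption 5 of \cite{df}.

\begin{ass}\label{as}
For a finite tree $S$ with root $r$, let $A_S$ be the event that $S\subset\cT$ and $\cH_x\subset S$
for all $x\in S$. If $\Pr(A_S)>0$, the subgames at the leaves of $S$ are independent given $A_S$.
\end{ass}

By \cite[Remark 6]{df}, the law given $A_S$ of the subgame at a leaf $z$ of $S$ depends only on
$(\cK_z,z)$. We call it the \emph{prior} of $z$, and we write functions of $(\cK_z,z)$ as functions
of $z$. Let $m(z)$ be the prior probability that $R(z)=1$, and let $v(z)=m(z)(1-m(z))$.

\subsection{Algorithms and their errors}
A \emph{rollout} from $z$ moves to a uniformly chosen child until it reaches a leaf. It reveals the
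children of the nodes it crosses and the outcome of that leaf. After $n$ steps, $B_n$ is the set of
crossed nodes, and the \emph{boundary} $\cD_n$ is the set of their uncrossed children. Initially
$B_0=\emptyset$ and $\cD_0=\{r\}$. The \emph{state} consists of $B_n$, $\cD_n$ and the observed outcomes.

At step $n+1$, an \emph{algorithm} either stays idle or performs a rollout from some
$z_{n+1}\in\cD_n$. Its choice may depend on the whole past and on auxiliary independent randomness,
which together generate $\cF_n$. This class contains the admissible algorithms of \cite{df}. We set
$$
R_n(x)=\Pr(R(x)=1\mid\cF_n),\qquad R_n=R_n(r),\qquad e_n=\E[(R_n-R)^2].
$$

For a loss with values in $[0,1]$, depending on a decision and on $R$, the Bayes risk is
$\E[L(R_n)]$ for some concave $1$-Lipschitz function $L$. For instance, $L(p)=\min\{p,1-p\}$ gives
the probability of naming the wrong winner. Both $e_n$ and $\E[L(R_n)]$ are nonincreasing in $n$.
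We denote by $e_k^*$ and $L_k^*$ their infima at step $k$ over all algorithms. No computational
limit is placed on these competitors.

\subsection{A family of quick algorithms}
As in \cite[Proposition 9]{df}, and by Lemma \ref{branch} below, $R_n(x)=R(x)$ at visited leaves and
$R_n(x)=m(x)$ on $\cD_n$. At the other nodes of $B_n$,
\begin{equation}\label{rec}
R_n(x)=\begin{cases}1-\prod_{y\in\cC_x}(1-R_n(y))&\hbox{if $|x|$ is even,}\\
\prod_{y\in\cC_x}R_n(y)&\hbox{if $|x|$ is odd.}\end{cases}
\end{equation}
For $x,z\in B_n\cup\cD_n$, put
$$
U_n(x)=\prod_{y\in\cH_x}\Pr(X(y)=1\mid\cF_n),\qquad \bU_n(z)=\prod_{x\in B_{rz}\setminus\{r\}}U_n(x).
$$
Thus $\bU_n(z)$ is the derivative of $R_n$ with respect to $R_n(z)$ in the recursion \eqref{rec}.

\begin{algo}
Let $h\ge0$ be a function of $(\cK_z,z)$. At step $n+1$, the algorithm $\cA(h)$ performs a rollout
from a node $z\in\cD_n$ maximizing $\bU_n(z)^2h(z)$. It stays idle if the maximum is $0$, with the
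convention $\max\emptyset=0$.
\end{algo}

The implementation is that of \cite[Algorithm 13]{df}. Put $Z_n=0$ at visited leaves, $Z_n=h$ on
$\cD_n$, and $Z_n(x)=\max_{y\in\cC_x}U_n(y)^2Z_n(y)$ elsewhere. One finds $z_{n+1}$ by following the
maximizing children from the root. If the rollout ends at $x$, the values of $R_n,U_n,Z_n$ need
updating only on $\cK_x$. Given $m$ and $h$, a step thus costs $O(Kd)$ operations for depth $K$ and
degree $d$.

\subsection{A new index}
Draw the subgame at $z$ from its prior and perform one rollout from $z$. Let $m(z)+\Delta$ be the
resulting conditional probability that $R(z)=1$, and put $s(z)=\E[\Delta^2]$. The main result of
\cite{df}, their Theorem 11, is the step by step optimality of $\cA(s)$.

Let $\cN_z$ be the set of the boundary nodes created by this rollout. For $y\in\cN_z$, let $u(y)$ be
the product of the factors $U(x)$, $x\in B_{zy}\setminus\{z\}$, computed just after the rollout.

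\begin{defi}
Let $(\phi_z)$ be the least nonnegative solution of
\begin{equation}\label{phi}
\phi_z(a)=\Big(a\,s(z)-1+\E\Big[\sum_{y\in\cN_z}\phi_y\big(a\,u(y)^2\big)\Big]\Big)^+,\qquad a\ge0.
\end{equation}
We set $\sigma(z)=\inf\{\lambda>0:\phi_z(1/\lambda)=0\}$.
\end{defi}

Lemma \ref{index} shows that this makes sense and that $s\le\sigma\le v$. Like $m$ and $s$, the
function $\sigma$ depends only on the model. For the inhomogeneous Galton-Watson trees of \cite{df},
$\phi_z$ depends only on $|z|$, and \eqref{phi} is a backward induction on the depth that can be
carried out before the search.

\subsection{Main result}

\begin{thm}\label{main}
For all $n,k\ge1$ and every concave $1$-Lipschitz $L$, the algorithm $\cA(\sigma)$ satisfies
$$
\sqrt{e_n}\le\sqrt{e_k^*}+\frac{2k}{\sqrt n}\qquad\hbox{and}\qquad
\E[L(R_n)]\le L_k^*+\frac k{\sqrt n}.
$$
The same bounds hold conditionally on any given state, if all algorithms start from it. They also
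hold if other rollouts are inserted at deterministic times, $n$ being then the number of steps made
according to $\cA(\sigma)$.
\end{thm}

The algorithm depends on none of $n$, $k$ and $L$.

\begin{rk}
Suppose that the outcomes take values in $\{0,\dots,q\}$ and satisfy Assumption \ref{as}; draws
correspond to $q=2$. For $j=1,\dots,q$, the indicators that the minimax values are at least $j$ form
a binary game, with its own $m$ and $\sigma$. Use the $q$ corresponding rules in turn. Lemma
\ref{branch} is unchanged, so the proof of Theorem \ref{main} applies. After $qn$ steps, each costing
$O(qKd)$ operations, its bounds hold for all $j$ simultaneously.
\end{rk}

\subsection{An algorithm that uses only $m$}

\begin{thm}\label{shallow}
Suppose that $\cT$ has depth at most $K$ and that every node has at most $d$ children. Put
$$
\kappa_n=\min\Big\{\frac{\sqrt{K+1}}{4\sqrt n},\ \frac{(2+\log d)^K}{n}\Big\}.
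$$
For all $n,k\ge1$ and every concave $1$-Lipschitz $L$, the algorithm $\cA(v^2)$ satisfies
$e_n\le e_k^*+k\kappa_n$ and $\E[L(R_n)]\le L_k^*+2k\kappa_n$.
\end{thm}

Hence $(2+\log d)^Kk/\epsilon$ rollouts give an error of at most $e_k^*+\epsilon$. If $k\ge d^{cK}$
for a fixed $c>0$, this number is $k^{1+o(1)}/\epsilon$ as $d\to\infty$, uniformly in $K$.

\subsection{Lower bounds}
All the models below are deterministic trees with independent outcomes. Call $h$ \emph{intrinsic} if
$h(z)$ depends only on the prior of the subgame at $z$, with outcomes expressed through $X$. The
functions $s$, $\sigma$, $v^2$ and the constants are intrinsic.

\begin{prop}\label{low}
There is a constant $c>0$ such that the following holds.

(i) For all $n\ge1$ and $\delta>0$, there is a model of depth two where $e_3^*\le\delta$, while
$\cA(s)$ has $e_n\ge1/4-\delta$.

(ii) For all large $k$ and all $n\in[k^2,2^{k/4}]$, there is a model where $\cA(\sigma)$ has
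$\sqrt{e_n}\ge\sqrt{e_k^*}+ck/\sqrt n$.

(iii) For arbitrarily large $k$, there are a model and a starting state from which $\cA(h)$ has
$e_n\ge e_k^*+1/20$, for every intrinsic $h$ and all $n\le ck^2$.
\end{prop}

Note that $e_n\le1/4$ for every algorithm, so the error in (i) is essentially the worst possible.

\subsection{Exact global optimization is hard}

\begin{thm}\label{hard}
The following problems are \#P-hard under polynomial-time Turing reductions. In both, the input lists
a deterministic tree and the rational parameters of its independent outcomes.

(i) Given also a state and an integer $k$ in unary, find the first step of an algorithm minimizing
the mean square error after $k$ further steps.

(ii) The tree has depth three, the parameters lie in $(0,1)$, and any leaf can be read for a given
positive rational price. Find the first leaf read by a strategy that determines $R$ at minimal
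expected price.
\end{thm}

\section{Preliminaries}\label{spre}

In the proofs we allow a third kind of step. The \emph{disclosure} of a boundary node reveals its
whole subgame, and creates no boundary node. We call $x$ \emph{pivotal} if $X(y)=1$ for every
brother $y$ of a node of $B_{rx}$. The next lemma is a variant of \cite[Lemma 20]{df}.

\begin{lem}\label{branch}
For any algorithm, possibly with disclosures, the subgames at the nodes of $\cD_n$ are independent
given $\cF_n$ and follow their priors. Moreover, for $z\in\cD_n$,
\begin{gather}
\Pr(z\hbox{ is pivotal}\mid\cF_n)=\bU_n(z),\qquad
\mathrm{Cov}(R,R(z)\mid\cF_n)=\bU_n(z)v(z),\label{piv}\\
\sum_{z\in\cD_n}\bU_n(z)^2v(z)\le R_n(1-R_n).\label{bessel}
\end{gather}
\end{lem}

\begin{proof}
Fix the auxiliary randomness and a possible history of $n$ steps, and put $S=B_n\cup\cD_n$. The
leaves of $S$ are the visited leaves and the nodes of $\cD_n$. A game is compatible with the history
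if and only if $A_S$ holds and, at each visited leaf, the subgame is a single node with the observed
outcome. All compatible games give the history the same probability, a product of inverse degrees.
Conditioning on the history is therefore conditioning on $A_S$ and on the subgames at the visited
leaves. Assumption \ref{as} gives the first claim, and \eqref{rec} follows.

Given $\cF_n$, the value $R$ is a multi-affine function of the independent variables $R(z)$,
$z\in\cD_n$. Its derivative in $R(z)$ is the indicator that $z$ is pivotal. The brothers of the nodes
of $B_{rz}$ have disjoint subtrees, whence \eqref{piv}. Then \eqref{bessel} is Bessel's inequality.
\end{proof}

\begin{lem}\label{index}
The least solution of \eqref{phi} exists. Each $\phi_z$ is convex and nondecreasing, and
$(as(z)-1)^+\le\phi_z(a)\le(av(z)-1)^+$. Hence $s\le\sigma\le v$, and $\phi_z(a)>0$ if and only if
$a\sigma(z)>1$.
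\end{lem}

\begin{proof}
Apply \eqref{bessel} to the subgame at $z$ after one rollout. By the decomposition of the variance,
$s(z)+\E[\sum_{y\in\cN_z}u(y)^2v(y)]\le v(z)$. Now iterate \eqref{phi}, starting from $0$. The iterates
increase, they are convex and nondecreasing in $a$, and by the last inequality they stay below
$(av(z)-1)^+$. By monotone convergence, their limit is the least solution. It is convex and vanishes
near $0$, hence is continuous. The remaining claims follow.
\end{proof}

\section{Comparison with an arbitrary algorithm}\label{scomp}

We first bound what $k$ steps can reveal. Start from any state, regarded as time $0$, and work
conditionally on it. Let $\tau(x)$ be the first time $t\ge0$ at which $x\in B_t\cup\cD_t$, and put
$$
w(z)=\prod_{x\in B_{rz}\setminus\{r\}}U_{\tau(x)}(x),\qquad \Delta_t=R_t(z_t)-m(z_t).
$$
In $w$, unlike in $\bU_t$, each factor keeps the value it had when it first appeared. Thus
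$w=\bU_0$ on $\cD_0$, and $w(y)=w(z)u(y)$ when a rollout from $z$ creates $y$. Sums over steps omit
the idle ones.

\begin{prop}\label{ineq}
For any algorithm, possibly with disclosures,
$$
\E[(R_k-R_0)^+]\le\E\Big[\sum_{t\le k}w(z_t)\Delta_t^+\Big].
$$
\end{prop}

With disclosures only, this is a case of the two-function inequality of \cite{osss}, which is proved
by resampling the revealed variables in turn. A rollout cannot be resampled, because later rollouts
start from nodes it has created. We instead cancel its effect on the mean and keep the tree.

\begin{proof}
\emph{Step 1.} For a non-idle step $t$, define an affine map $c_t:[0,1]\to[0,1]$ by
$$
c_t(p)=\frac{m(z_t)}{R_t(z_t)}\,p\quad\hbox{if }\Delta_t>0,\qquad
c_t(p)=1-\frac{1-m(z_t)}{1-R_t(z_t)}(1-p)\quad\hbox{if }\Delta_t<0,
$$
and $c_t(p)=p$ if $\Delta_t=0$. Its slope lies in $[0,1]$, and $c_t(R_t(z_t))=m(z_t)$. For every
$p\in[0,1]$, the difference $p-c_t(p)$ is zero or has the sign of $\Delta_t$.

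For $\xi\in[0,1]^{\cD_t}$, place $\xi$ on $\cD_t$ and the observed outcomes on the visited leaves.
Propagate these values upwards by \eqref{rec}, with one change: at each $z_i$, $i\le t$, apply $c_i$
to the value obtained before passing it on. Let $P_t(\xi)$ be the result at the root. The function
$P_t$ is $\cF_t$-measurable, multi-affine and nondecreasing.

\emph{Step 2.} We claim that, in the computation of $P_t(m)$, each node $x$ passes on the value
$R_{\tau(x)}(x)$. This is clear for $t=0$. At step $t$, no correction lies strictly below $z_t$, so
each new node $x$ gets the value $R_t(x)$. The node $z_t$ passes on $c_t(R_t(z_t))=m(z_t)$, as it did
at time $t-1$. The other values are therefore unchanged, and the claim follows by induction.

In particular, $P_k(m)=R_0$. Next, brothers have the same $\tau$. By the chain rule, the derivative
of $P_{t-1}$ at $m$ in the variable $z_t$ is thus $w(z_t)$ times the slopes of the corrections on the
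branch of $z_t$. Hence
\begin{equation}\label{der}
\partial_{z_t}P_{t-1}(m)\le w(z_t).
\end{equation}

\emph{Step 3.} Let $\xi^t=(R(z))_{z\in\cD_t}$ be the true values, and put $Y_t=P_t(\xi^t)$. Then
$Y_0=R$, and $\E[Y_k\mid\cF_k]=P_k(m)=R_0$ by Lemma \ref{branch}. In the computation of $Y_t$, the
value at $z_t$ before correction is $R(z_t)$. Consequently,
$$
Y_{t-1}-Y_t=\partial_{z_t}P_{t-1}(\xi^{t-1})\,\big(R(z_t)-c_t(R(z_t))\big).
$$
The first factor is nonnegative and involves only subgames outside that of $z_t$. Given $\cF_t$, the
two factors are independent, with means $\partial_{z_t}P_{t-1}(m)$ and $\Delta_t$. Their product is
zero or has the sign of $\Delta_t$, which is $\cF_t$-measurable. So \eqref{der} gives
$\E[(Y_{t-1}-Y_t)^+\mid\cF_t]\le w(z_t)\Delta_t^+$. Since $R_k-R_0=\E[Y_0-Y_k\mid\cF_k]$, we conclude
by Jensen's inequality and summation over $t$.
\end{proof}

We now set
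$$
I_n=\max_{z\in\cD_n}\bU_n(z)^2\sigma(z),\qquad J_n=\max_{z\in\cD_n}\bU_n(z)v(z).
$$

\begin{prop}\label{comp}
For any algorithm, put $\delta_n=\min\{\frac12\E[\sqrt{I_n}],\E[J_n]\}$. For all $n\ge0$ and
$k\ge1$, we have $e_n\le e_k^*+k\delta_n$ and $\E[L(R_n)]\le L_k^*+2k\delta_n$.
\end{prop}

\begin{proof}
\emph{Step 1.} In the setting of Proposition \ref{ineq}, suppose that there are no disclosures. Fix
$\lambda>I_0$. By \eqref{phi} and Lemma \ref{branch},
$$
M_t=\sum_{i\le t}\Big(\frac{w(z_i)^2s(z_i)}\lambda-1\Big)+\sum_{y\in\cD_t}\phi_y\Big(\frac{w(y)^2}\lambda\Big)
$$
is a supermartingale, and $M_0=0$ by Lemma \ref{index}. Hence
$\E[\sum_{t\le k}w(z_t)^2s(z_t)]\le\lambda k$. Given $\cF_{t-1}$, the weight $w(z_t)$ is known and
$\Delta_t$ is centered with variance $s(z_t)$, so that
$\E[\Delta_t^+\mid\cF_{t-1}]\le\frac12\sqrt{s(z_t)}$. Proposition \ref{ineq} and the Cauchy-Schwarz
inequality give, as $\lambda\downarrow I_0$,
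\begin{equation}\label{b1}
\E[(R_k-R_0)^+]\le\tfrac k2\sqrt{I_0}.
\end{equation}

\emph{Step 2.} If all non-idle steps are disclosures, then $z_t\in\cD_0$ and
$\E[\Delta_t^+\mid\cF_{t-1}]=v(z_t)$. Proposition \ref{ineq} gives
\begin{equation}\label{b2}
\E[(R_k-R_0)^+]\le kJ_0.
\end{equation}

\emph{Step 3.} After our $n$ steps, run $k$ steps of a competitor on the same game, with fresh
randomness, and pool the two explorations. A rollout of the competitor starts at a known node. It
moves through crossed nodes until it ends at a visited leaf or meets the pooled boundary. These moves
use only auxiliary randomness, and what follows them is a rollout from a boundary node. The pooled
exploration is thus an algorithm making $k$ steps from our state at time $n$.

Alternatively, we may disclose each boundary node met in this way. The competitor's moves inside
disclosed subgames then also use only auxiliary randomness, and we get $k$ steps that are idle or
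disclosures.

Let $R'$ be the final conditional expectation of $R$. Apply \eqref{b1} or \eqref{b2} given $\cF_n$.
For one of the two constructions, $\E[(R'-R_n)^+]\le k\delta_n$. In both, $R'$ uses all the
information of the competitor, so its risks are at most those of the competitor. Finally, since
$\E[R'\mid\cF_n]=R_n$,
\begin{gather*}
e_n-\E[(R'-R)^2]=\E[(R'-R_n)R']\le\E[(R'-R_n)^+],\\
\E[L(R_n)]-\E[L(R')]\le\E[|R'-R_n|]=2\E[(R'-R_n)^+].
\end{gather*}
Taking the infimum over competitors ends the proof.
\end{proof}

\section{Proof of the main result}\label{smain}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Fix $a>0$. For any algorithm, set
$$
\Psi_n=aR_n^2+\sum_{y\in\cD_n}\phi_y\big(a\bU_n(y)^2\big).
$$
By Lemma \ref{index} and \eqref{bessel}, we have $aR_n^2\le\Psi_n\le aR_n$.

Suppose that step $n+1$ is a rollout from $z$, and put $b=a\bU_n(z)^2$. Since
$R_{n+1}-R_n=\bU_n(z)\Delta_{n+1}$, the term $aR_n^2$ increases in conditional mean by $bs(z)$. A new
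boundary node $y$ has $\bU_{n+1}(y)=\bU_n(z)u(y)$.

Consider next $y\in\cD_n\setminus\{z\}$. Exactly one brother of a node of $B_{ry}$ has $z$ in its
subtree. So $\bU_{n+1}(y)$ is affine in $\Delta_{n+1}$, with conditional mean $\bU_n(y)$. As
$p\mapsto\phi_y(ap^2)$ is convex, the term of $y$ does not decrease in conditional mean. Therefore
$$
\E[\Psi_{n+1}-\Psi_n\mid\cF_n]\ge bs(z)+\E\Big[\sum_{y\in\cN_z}\phi_y(bu(y)^2)\,\Big|\,\cF_n\Big]-\phi_z(b).
$$
The right-hand side is nonnegative if $\phi_z(b)=0$. By \eqref{phi}, it equals $1$ if $\phi_z(b)>0$.
Thus $\Psi$ is a submartingale for every algorithm. By Lemma \ref{index}, a step of $\cA(\sigma)$
increases it in conditional mean by at least $\indiq_{\{aI_n>1\}}$.

\emph{Step 2.} Consider $\cA(\sigma)$, fix $0\le j\le n$, and put $N=n-j+1$. Step 1 with $a=1/t^2$ gives
$$
\sum_{i=j}^n\Pr(\sqrt{I_i}>t)\le\E[\Psi_{n+1}-\Psi_j]\le\frac{\E[R_j-R_j^2]}{t^2}=\frac{e_j}{t^2}.
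$$
Hence
$$
\sum_{i=j}^n\E[\sqrt{I_i}]\le\int_0^\infty\min\{N,e_j/t^2\}\,dt=2\sqrt{Ne_j}.
$$
Average Proposition \ref{comp} over $i=j,\dots,n$. Since the risks are nonincreasing,
\begin{equation}\label{key}
e_n\le e_k^*+k\sqrt{e_j/N},\qquad\E[L(R_n)]\le L_k^*+2k\sqrt{e_j/N}.
\end{equation}
Taking $j=0$ and using $e_0\le1/4$ proves the bound for $L$.

\emph{Step 3.} We prove the bound for $e_n$ by induction. It is trivial for $n=1$. For $n\ge2$, take
$j=\lceil n/2\rceil<n$, so that $j\ge n/2$ and $N\ge n/2$. Write $\alpha=\sqrt{e_k^*}$ and
$\beta=k/\sqrt n$. The induction hypothesis gives $\sqrt{e_j}\le\alpha+2\sqrt2\beta$, and \eqref{key} gives
$$
e_n\le\alpha^2+\sqrt2\beta(\alpha+2\sqrt2\beta)\le(\alpha+2\beta)^2.
$$

\emph{Step 4.} The initial state played no role. If other rollouts are inserted, let the index $i$
refer to the state just before the $(i+1)$-th use of the rule, the $(n+1)$-th use being placed right
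after the time of interest. The inserted steps do not decrease $\E[\Psi]$ and do not increase the
risks. Steps 2 and 3 are then unchanged.
\end{proof}

\section{Trees of bounded depth}\label{sshal}

Let $H(p)=-p\log p-(1-p)\log(1-p)$. This function is concave, and $H(p)\ge2p(1-p)$.

\begin{lem}\label{ent}
For at most $d$ numbers $p_j\in[0,1]$ with product $P$,
$$
\sum_jH(p_j)\prod_{i\ne j}p_i\le(2+\log d)H(P).
$$
\end{lem}

\begin{proof}
The left-hand side vanishes if $P\in\{0,1\}$. Otherwise put $q_j=1-p_j$, $Q=1-P$, $S=\sum_jq_j$ and
$\Lambda=\log(1/P)$. We have $Q\le S\le\Lambda\le Q/P$. Since $q_j\log(1/q_j)\le p_j$,
$$
H(p_j)/p_j\le\log(1/p_j)+q_j+q_j\log(1/q_j).
$$
By concavity, $\sum_jq_j\log(1/q_j)\le S\log(d/S)\le\Lambda\log(d/Q)$. The left-hand side is thus at
most $P\Lambda(2+\log d+\log(1/Q))\le(2+\log d)P\Lambda+Q\log(1/Q)$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shallow}]
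For $\cA(v^2)$, we have $J_n=\bU_n(z_{n+1})v(z_{n+1})$, or $J_n=0$ at idle steps. By Proposition
\ref{comp} and averaging, it is enough to show that
\begin{equation}\label{two}
\sum_{n\ge0}\E[J_n^2]\le\frac{K+1}{16}\qquad\hbox{and}\qquad\sum_{n\ge0}\E[J_n]\le(2+\log d)^K.
\end{equation}

\emph{Step 1.} Fix a depth $\ell$ and put
$\zeta_n=\indiq_{\{|z_{n+1}|=\ell\}}\bU_n(z_{n+1})(R(z_{n+1})-m(z_{n+1}))$, with $\zeta_n=0$ at idle
steps. Distinct nodes of depth $\ell$ have disjoint subtrees, so the $\zeta_n$ are centered and
orthogonal by Lemma \ref{branch}. By \eqref{piv}, $\E[R\zeta_n]=\E[\zeta_n^2]$. Bessel's inequality
gives $\sum_n\E[\zeta_n^2]\le1/4$. Since $v\le1/4$, we have
$\E[J_n^2\indiq_{\{|z_{n+1}|=\ell\}}]\le\E[\zeta_n^2]/4$. Summing over $\ell=0,\dots,K$ proves the
first bound.

\emph{Step 2.} Let $\chi(x)$ be the indicator that $x$ is pivotal, and put
$$
a_\ell=\E\Big[\sum_{x\in\cT,\,|x|=\ell}\chi(x)H(m(x))\Big].
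$$
The nodes $z_n$ are distinct, so \eqref{piv} gives $\sum_n\E[J_n]\le\frac12\sum_{\ell\le K}a_\ell$.

Fix $x$, and condition on $x\in\cT$ and on $\cK_x$. By Assumption \ref{as}, $\chi(x)$ is independent
of the subgame at $x$. Condition further on $\cC_x$, and let $m'$ be the new conditional mean of
$R(x)$. The values of the children $y$ are then independent, with means $m(y)$, and independent of
$\chi(x)$. Moreover, $\chi(y)=\chi(x)\prod_{y'\in\cH_y}X(y')$. By Lemma \ref{ent} and the symmetry of $H$,
$$
\E\Big[\sum_{y\in\cC_x}\chi(y)H(m(y))\,\Big|\,\cK_x,\cC_x\Big]\le(2+\log d)\,\E[\chi(x)\mid\cK_x]\,H(m').
$$
By concavity, $\E[H(m')\mid\cK_x]\le H(m(x))$. Summing over $x$ gives
$a_{\ell+1}\le(2+\log d)a_\ell$. As $a_0\le\log2$, the second bound in \eqref{two} follows.
\end{proof}

\section{Three examples}\label{slow}

\begin{proof}[Proof of Proposition \ref{low}-(i)]
Since $e_n$ is nonincreasing, we may assume that $n\ge1/\delta\ge2$. Give the root $n$ leaves with
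parameter $\theta=\delta/n$, called decoys, and one more child $x$. Give $x$ a number $D$ of leaves,
one fair and the others surely equal to $1$. Three rollouts suffice to read the fair leaf. It equals
$R$ unless some decoy is $1$, so $e_3^*\le\delta$.

We have $s(x)=1/(4D)$. As long as only decoys equal to $0$ have been seen, each remaining decoy has
$\bU^2s\ge(1-\delta)^2\theta(1-\theta)/4$. For $D$ large, $\cA(s)$ prefers it to $x$. So with
probability at least $n/(n+1)-\delta\ge1-2\delta$, the first $n$ rollouts find $n$ decoys equal to
$0$. Then $R_n=1/2$, whence $e_n\ge(1-2\delta)/4$.
\end{proof}

The next example, like the lower bound of \cite{blt}, distracts the algorithm from a tribes function.

\begin{proof}[Proof of Proposition \ref{low}-(ii)]
Put $a=\lfloor k/100\rfloor$, and choose the integer $b$ such that $p=2^{-b}$ satisfies
$a/(6400n)<p\le a/(3200n)$. For $k$ large, $2\le b\le k/2-1$. Set $\mu=ap$ and $\theta=32p^2$, so that
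$n\theta\le\mu/100$ and $\mu\le10^{-4}$. Give the root $n$ decoy leaves with parameter $\theta$, and
$a$ further children, each with $b$ fair leaves.

A competitor evaluates these $a$ children in turn, leaving each at its first $0$. Each takes at most
two rollouts on average. Given that a specified child has value $1$, Markov's inequality shows that
all are evaluated within $k$ steps, except with probability at most $4a/k\le1/25$. Answering $1$
exactly when a child with value $1$ has been found gives $e_k^*\le n\theta+\mu/25\le\mu/20$.

Such a child $x$ has $s(x)=p^2$, and each $y\in\cN_x$ is a leaf with $u(y)^2s(y)\le4p^2$. Hence
$\sigma(x)\le4p^2$ by \eqref{phi}. Suppose that at time $i\ge1$ only decoys equal to $0$ have been
seen. Then $\bU_i^2\sigma$ is at most $16p^2(1-R_i)^2$ at $x$, and at least $\theta(1-R_i)^2$ at each
remaining decoy. So with probability at least $(1-n\theta)/2$, the first $n$ rollouts of
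$\cA(\sigma)$ find $n$ decoys equal to $0$. On this event $R_n=1-(1-p)^a$, whence $e_n\ge\mu/4$.
Finally, $\sqrt{e_n}-\sqrt{e_k^*}\ge\sqrt\mu/4\ge a/(320\sqrt n)$.
\end{proof}

A \emph{neutral} leaf is one with $X=1$ surely. Attaching it to an internal node changes no minimax
value. To \emph{expose} a tree, we attach a neutral leaf to each internal node, and take the state
where exactly these leaves have been visited. This state can be reached with positive probability.
Its boundary consists of the original leaves, which can then be read at will.

\begin{proof}[Proof of Proposition \ref{low}-(iii)]
\emph{Step 1.} As in Pearl \cite{p}, let $p=(\sqrt5-1)/2$, so that $1-p^2=p$. We use a binary tree
with $\Pr(X=1)=p$ at the leaves, hence at every node.

Fix integers $M>\ell\ge1$. Let $W_0$ be a leaf. For $1\le j\le\ell$, let $W_j$ be a chain of $M$
nodes. The children of each are a copy of $W_{j-1}$ and the next node of the chain, the latter being
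replaced by a leaf at the end. The two subtrees of the root are $W_\ell$ and the complete binary tree
$T$ of depth $\ell+1$. We expose this tree. Then $e_0=p(1-p)=p^3$.

An intrinsic $h$ is constant on the boundary. If the constant is $0$, then $e_n=e_0$. Otherwise
$\cA(h)$ reads a leaf maximizing $\bU$.

Put $\delta=1/100$. Depth-first search evaluates $T$ with $(1+p)^{\ell+1}=p^{-\ell-1}$ readings on
average, and leaves an error $p^4$. So $e_k^*\le p^4+\delta$ for $k=\lceil p^{-\ell-1}/\delta\rceil$.

\emph{Step 2.} Let $G$ be the event that, in every chain, one of the first $M-\ell$ copies has $X=0$.
There are at most $\ell M^\ell$ chains, so $\Pr(G)\ge1-\delta/2$ for $M$ large. Call \emph{weight} of
an unread leaf in $W_j$ the analogue of $\bU$ relative to the root of $W_j$. We claim that on $G$, if
one always reads a leaf of maximal weight, this weight equals $p^j$ until the value of $W_j$ is
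determined.

This is clear for $j=0$. Let $j\ge1$. Suppose that the first $i-1$ copies are known to have $X=1$,
that copy $i$ has $X=1$ with conditional probability $\pi\in(0,1)$, and that the rest is untouched.
On $G$ we have $i\le M-\ell$. The earlier copies have weights $0$. By induction, the maximal weight
is $p\cdot p^{j-1}$ in copy $i$, and $\pi p^{i'-i}p^{j-1}<p^j$ in a copy $i'>i$. The last leaf has
weight $\pi p^{M-i}<p^j$. The readings thus stay in copy $i$ until it is determined. Then either
$W_j$ is determined, or the same situation occurs with $i+1$. This proves the claim.

\emph{Step 3.} On $G$, as long as $W_\ell$ is undetermined, the maximum of $\bU$ is $p^{\ell+1}$ in
$W_\ell$ and is smaller in $T$. So $\cA(h)$ stays in $W_\ell$. Consider the conditional probability
that $X=1$ at the root of $W_\ell$, stopped when the maximal weight first differs from $p^\ell$. It
is a martingale with increments bounded by $p^\ell$. If $n\le\delta^3p^{-2\ell}/2$, Chebyshev's
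inequality shows that it is within $\delta$ of $p$ at time $n$, with probability at least
$1-\delta/2$.

If this happens and $G$ holds, then $W_\ell$ is undetermined, $T$ is untouched, and
$|R_n-R_0|\le\delta$. Hence $e_n=e_0-\E[(R_n-R_0)^2]\ge p^3-2\delta$. We conclude since
$p^3-p^4-3\delta>1/20$ and $k^2=O(p^{-2\ell})$.
\end{proof}

\section{Hardness of global optimization}\label{shard}

Given positive integers $w_1,\dots,w_q$ and $b$, counting the subsets with sum at most $b$ is
\#P-hard; see Dyer and Frieze \cite{dyer}. Let $x_1,\dots,x_q$ be fair bits, and put
$$
T=\sum_jw_j\indiq_{\{x_j=0\}},\qquad S=b+1+\sum_jw_j.
$$
It is enough to find $\Pr(T\le b)$ with an error less than $2^{-q-1}$. We write trees as formulas,
and both reductions use
$$
C=\bigwedge_{j=1}^q(x_j\vee h_j),\qquad\Pr(h_j=0)=\eta w_j.
$$
The constants in $O(\cdot)$ are absolute. The parameters $\eta,\epsilon,\gamma$ are chosen small in
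this order, and polynomially many binary digits suffice for each. In both reductions, a leaf $g$ with
a tiny probability turns the first decision into a comparison of a hard quantity with a threshold
$\theta$. We begin with the simpler one.

\begin{proof}[Proof of Theorem \ref{hard}-(ii)]
Consider $R=y\vee(g\wedge C)$. The leaves $x_j$ and $h_j$ have prices $\eta$ and $w_j$. The leaf $y$
is fair, with price $b/2$. The leaf $g$ has parameter $\gamma$ and price $\gamma\theta$, where
$\theta\in(0,S]$. Let $V(\cdot)$ be the least expected price of evaluating a formula. Then
\begin{equation}\label{val}
V(C)=\E[T]+O(\eta S^2),\qquad V(y\vee C)=\E\big[\min\{T,(b+T)/2\}\big]+O(\eta S^2).
\end{equation}
For the upper bounds, read all the $x_j$, then the needed $h_j$, with $y$ before or after the latter.
For the lower bounds, give the $x_j$ for free, and restrict to the event that all the $h_j$ equal
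$1$, which has probability at least $1-\eta S$. A strategy must then pay $T$ for the $h_j$, unless it
pays for $y$ and finds $y=1$.

Starting with $g$ costs at best $\gamma\theta+(1-\gamma)b/2+\gamma V(y\vee C)$. If $\gamma S/\eta$ is
small, $g$ is the best first leaf in $g\wedge C$, since any other costs at least $\eta$. So starting
with $y$ costs at best $b/2+\gamma(\theta+V(C))/2$. Any other start costs at least
$\eta+(1-\gamma)b/2$, because $y$ must be read when $g=0$, and this is more.

The optimal first leaf is therefore $g$ if $\theta<\theta^*$ and $y$ if $\theta>\theta^*$, where by
\eqref{val}
$$
\theta^*=b+V(C)-2V(y\vee C)=\E[(b-T)^+]+O(\eta S^2).
$$
Bisection on $\theta$ gives $\E[(b-T)^+]$ within $2^{-q-3}$. We repeat with $b+1$ and subtract, to
get $\Pr(T\le b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}-(i)]
Put $k=q+2$, $\alpha=\eta^2b^2$, and
$$
F=f_1\vee(f_0\wedge C),\qquad R=y_1\vee\dots\vee y_k\vee(g\wedge F).
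$$
Here $\Pr(f_1=1)=\epsilon$, $\Pr(f_0=0)=\epsilon\alpha$, $\Pr(g=1)=\gamma$ and
$\Pr(y_i=1)=\gamma\theta$, where $\theta\in[1/2,1]$. Minimizing $e_k$ means maximizing $\E[R_k^2]$.
We first study an ideal problem, where the $h_j$ cannot be read and all other leaves can be read at
will. It suffices to consider deterministic strategies.

\emph{Step 1.} Let $\Gamma_i$ be the largest second moment of the conditional probability that $F=1$,
after $i$ readings in $F$. Put $\Pi=\prod_{j:x_j=0}(1-\eta w_j)=1-\eta T+O(\eta^2S^2)$. Reading all the
$x_j$ gives the second moment
$$
A=\E\big[(\epsilon+(1-\epsilon)(1-\epsilon\alpha)\Pi)^2\big]=\E[\Pi^2]+O(\epsilon).
$$
This number is at least $1/2$ and is computable in polynomial time.

Consider the run of a strategy when $f_1=0$ and $f_0=1$, an event of probability $1-O(\epsilon)$.
Suppose that it omits some $x_j$ for some value of $x=(x_1,\dots,x_q)$. Changing $x_j$ changes $\Pi$
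by at least $\eta/2$. The second moment is then at most $\E[\Pi^2]-2^{-q}\eta^2/16+O(\epsilon)$, which
is less than $A$. In an optimal strategy, this run thus reads all the $x_j$, and so $\Gamma_q=A$.

With $q+1$ readings, it also reads at most one of $f_0,f_1$. Given $x$, reading $f_1$ adds
$\epsilon(1-\Pi)^2+O(\epsilon^2)$ to the second moment, and reading $f_0$ adds
$\epsilon\alpha\Pi^2+O(\epsilon^2)$. A second such reading occurs with probability $O(\epsilon)$ and
adds $O(\epsilon^2)$ in all. Revealing $x$ for free can only help, and one can choose the better leaf
after reading $x$. Hence
\begin{equation}\label{gam}
\Gamma_{q+1}-A=\epsilon\eta^2\Big(\E[\max\{b,T\}^2]+O(\eta S^3+\epsilon/\eta^2)\Big).
\end{equation}
Put $\kappa=\epsilon\eta^22^{-q}/100$. As $b\ge1$, we have $\Gamma_{k-1}\ge\Gamma_{k-2}+\kappa$.

\emph{Step 2.} Consider a strategy with $k$ steps for $R$. In its run when $g$ and all the $y_i$ are
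set to $0$, let $N$ be the number of $y_i$ read, and let $G$ be the event that $g$ is read. Let $\pi$
be the final conditional probability that $F=1$ in the run where $g$ is set to $1$ instead.

Two of $g,y_1,\dots,y_k$ equal $1$ with probability $O(k^2\gamma^2)$. If exactly one does, the run is
the one described first until that leaf is read. If none is seen to equal $1$, then $R_k=O(k\gamma)$.
Therefore
$$
\E[R_k^2]=\gamma\,\E[\theta N+\indiq_G\pi^2]+O(k^2\gamma^2).
$$

Among strategies starting with $g$, the largest coefficient of $\gamma$ is $(k-1)\theta+\Gamma_{k-1}$.
Reading all the $y_i$ gives $k\theta$. For any other strategy, look at the first step that does not
read a new $y_i$, when those read so far are $0$. If this step reads $g$, the coefficient is at most
$(k-1)\theta+\Gamma_{k-2}$. Otherwise it is at most $\max\{(k-1)\theta,(k-2)\theta+1\}\le k\theta$.

So for $\gamma$ small, $g$ is the only optimal first step if $\theta\le\Gamma_{k-1}-\kappa$, and is
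not optimal if $\theta\ge\Gamma_{k-1}+\kappa$. In both cases the margin is at least $\gamma\kappa/2$.

\emph{Step 3.} We return to rollouts. Expose the tree. Then replace each $h_j$ by an unexplored chain
of $M$ nodes ending at $h_j$, where the children of each node are a neutral leaf and the next node.
A rollout moves the boundary down a chain by at least $a$ with probability at most $2^{1-a}$. So $k$
rollouts read some $h_j$ with probability at most $k2^{1-M/k}$. Otherwise, rollouts in the chains
supply only independent randomness. For a polynomial $M$, this probability is less than
$\gamma\kappa/8$, and the conclusion of Step 2 about the optimal first step remains valid.

Bisection on $\theta$ now gives $\Gamma_{q+1}$ within $2\kappa$. By \eqref{gam}, it gives
$\E[\max\{b,T\}^2]$ within $2^{-q-3}$. We repeat with $b+1$. The difference of the two expectations is
$(2b+1)\Pr(T\le b)$.
\end{proof}

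\end{document}
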